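\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcounter{theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Inertia and quasitraces]{Inertia, real rank zero and unbounded quasitraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Pask, Sierakowski and Sims: for a
$\sigma$-unital exact $C^*$-algebra $A$ of real rank zero, each positive homomorphism
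$K_0(A)\to\RR$ comes from a lower-semicontinuous 2-quasitrace. The quasitrace is given by a
min-max formula. Its properties follow from a law of inertia and a pigeonhole argument, and
neither exactness nor $\sigma$-unitality is needed.
\end{abstract}

\maketitle

\tableofcontents

\renewcommand*{\thetheorem}{\Alph{theorem}}
\section*{Introduction}

We study the passage from $K$-theory to quasitraces for $C^*$-algebras of real rank zero. Our
purpose is to prove the main theorem of Pask, Sierakowski and Sims \cite[Theorem~A]{PSS}
directly from the definitions. That theorem underlies their results on stable finiteness and
pure infiniteness of crossed products and $k$-graph algebras.

Blackadar and R{\o}rdam \cite{BR} showed that states on the $K_0$-group of a unital
$C^*$-algebra come from quasitraces. Combined with Haagerup's theorem \cite{Haa}, this gives
tracial states in the exact case. The proof in \cite{PSS} applies these two results to an
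increasing sequence of unital corners and patches the resulting traces together. It then builds
a Hilbert algebra, takes the canonical trace on the associated von Neumann algebra, and obtains
lower semicontinuity from \cite[Proposition~2.24]{BK}.

Our starting point is that the trace of a positive matrix is the integral over $t>0$ of the
number of its eigenvalues exceeding $t$. By the Courant--Fischer principle, this number is the
largest rank of a projection on which the matrix exceeds $t$. We replace the rank by a
homomorphism on $K_0$.

\begin{thm}\label{thmA}
Let $A$ be a $C^*$-algebra of real rank zero, and let $\beta\colon K_0(A)\to\RR$ be a positive
homomorphism. Then
\[
\tau(a):=\int_0^\infty\sup\big\{\beta([p]) : p\in\Pp(A\otimes\Kk),\
pap\ge sp\text{ for some }s>t\big\}\,dt
\]
defines a lower-semicontinuous quasitrace on $A\otimes\Kk$ such that $\tau(p)=\beta([p])$ for
every projection $p$. In particular, $\beta$ extends to a lower-semicontinuous 2-quasitrace
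on $A$.
\end{thm}

This contains \cite[Theorem~A]{PSS}, where $A$ is also assumed to be $\sigma$-unital and exact.
The only structural result that our proof quotes is that real rank zero passes to corners of
$A\otimes\Kk$.

There is a second known route to such results. One extends $\beta$ to a dimension function, or
to a functional on the Cuntz semigroup, and applies the correspondence between these and
quasitraces. This goes back to Blackadar and Handelman \cite{BH}; see
\cite[Proposition~2.24]{BK} and \cite[Section~4]{ERS} for the unbounded correspondence, and
\cite{Per} for quasitraces on non-unital algebras of real rank zero. That route does not need
exactness either, so our contribution is the proof rather than the extra generality. Written
out, that route requires the theory of Cuntz comparison, the construction of the functional,
and the construction of a Borel measure on the spectrum of each commutative subalgebra. We use
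none of these. The comparison that we need comes from the inequality $(a-t)^2\ge0$ and
Sylvester's law of inertia. Additivity on commuting elements comes from cutting a quadrant into
thin sectors.

Several of the ingredients are borrowed. Integrating a rank over the level $t$ is the standard
way to recover a quasitrace \cite{BH,ERS}, and min-max descriptions of spectral distributions
are familiar for von Neumann algebras \cite{FK}. Lemma~\ref{lem.inertia}\eqref{it.weyl} is a
form of Weyl's inequality, and the splitting in its proof is a self-adjoint version of the
exchange property of algebras of real rank zero \cite{AGOP}. The inequality in
Lemma~\ref{lem.tau}\eqref{it.weak} is the one that Haagerup derives for 2-quasitraces in the
proof of \cite[Lemma~3.5]{Haa}, following \cite{BH}. We run the implication in the other
direction; compare \cite[Proposition~2.24]{BK}.

The applications in \cite[Section~2]{PSS} use some further properties of the extension,
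including those in \cite[Remarks~1.6]{PSS}. We recover these as well.

\begin{thm}\label{thmB}
In the setting of Theorem~\ref{thmA}, the restriction of $\tau$ to $A$ is
\begin{enumerate}
\item\label{B.semi} semifinite;
\item\label{B.inv} invariant under each $\alpha\in\Aut(A)$ with $\beta\circ K_0(\alpha)=\beta$;
\item\label{B.faith} faithful, if $\beta([p])>0$ for all nonzero $p\in\Pp(A)$; and
\item\label{B.add} additive on $A_+$, if $A$ is exact.
\end{enumerate}
\end{thm}

Part~\eqref{B.add} relies on Haagerup's theorem, as does the corresponding statement in
\cite{PSS}. We use that theorem nowhere else.

\renewcommand*{\thetheorem}{\arabic{theorem}}
\numberwithin{theorem}{section}

\section{The index of inertia and the proof of Theorem~\ref{thmA}}

We first fix notation. For a $C^*$-algebra $A$ we write $A_+$ for its positive elements,
$\Pp(A)$ for its projections and $\widetilde A$ for its unitisation. For $t\in\RR$ we
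abbreviate $a-t1\in\widetilde A$ to $a-t$. Projections $p$ and $q$ are \emph{equivalent} if
$p=v^*v$ and $q=vv^*$ for some $v$. We identify $A$ and $M_n(A)$ with upper-left corners of
$A\otimes\Kk$, where $\Kk$ denotes the compact operators on $\ell^2$. Each
$p\in\Pp(A\otimes\Kk)$ has a class $[p]\in K_0(A)$, and a homomorphism $K_0(A)\to\RR$ is
\emph{positive} if it is nonnegative on all these classes.

A $C^*$-algebra has \emph{real rank zero} if and only if each self-adjoint element is a limit
of self-adjoint elements with finite spectrum \cite[Theorem~2.6]{BP}. If $A$ has real rank
zero, then so does $p(A\otimes\Kk)p$ for every $p\in\Pp(A\otimes\Kk)$
\cite[Corollaries 2.8 and~3.3]{BP}.

\begin{defn}[{\cite[Definition~2.22]{BK}}]
A map $\tau\colon A_+\to[0,\infty]$ is a \emph{quasitrace} if $\tau(x^*x)=\tau(xx^*)$ for all
$x\in A$, and $\tau(a+b)=\tau(a)+\tau(b)$ whenever $a,b\in A_+$ commute. It is called
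\begin{enumerate}
\item a \emph{2-quasitrace} if it is the restriction of a quasitrace on $M_2(A)$;
\item \emph{lower semicontinuous} if $a_n\to a$ implies $\tau(a)\le\liminf_n\tau(a_n)$;
\item \emph{semifinite} if the $x$ with $\tau(x^*x)<\infty$ are dense in $A$; and
\item \emph{faithful} if $\tau(a)>0$ for all nonzero $a\in A_+$.
\end{enumerate}
\end{defn}

From now on $A$ and $\beta$ are as in Theorem~\ref{thmA}. Put $B:=A\otimes\Kk$ and
$\mu(p):=\beta([p])$ for $p\in\Pp(B)$. Then $\mu$ is nonnegative, takes equal values on
equivalent projections, and is additive on orthogonal projections.

\begin{defn}
Let $h\in\widetilde B$ be self-adjoint. We call $p\in\Pp(B)$ \emph{$h$-positive} if
$php\ge\eps p$ for some $\eps>0$. The \emph{index of inertia} of $h$ is
\[
\ind(h):=\sup\{\mu(p): p\text{ is $h$-positive}\}\in[0,\infty].
\]
\end{defn}

The zero projection is always $h$-positive, and it is the only one if $h\le0$. Clearly $\ind$
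is order preserving, and $\ind(sh)=\ind(h)$ for $s>0$. For fixed $p$, being $h$-positive is an
open condition on $h$, so $\ind$ is lower semicontinuous. The formula in Theorem~\ref{thmA}
reads
\begin{equation}\label{eq.tau}
\tau(a)=\int_0^\infty\ind(a-t)\,dt,\qquad a\in B_+,
\end{equation}
and the integrand is a nonincreasing function of $t$.

\begin{lemma}\label{lem.inertia}
Let $h,k\in\widetilde B$ be self-adjoint, let $x\in B$ and let $t>0$.
\begin{enumerate}
\item\label{it.syl} Each $x^*hx$-positive projection is equivalent to an $h$-positive
projection in $xBx^*$. In particular, $\ind(x^*hx)\le\ind(h)$.
\item\label{it.flip} Each $(x^*x-t)$-positive projection is equivalent to an
$(xx^*-t)$-positive projection in $xBx^*$.
\item\label{it.weyl} $\ind(h+k)\le\ind(h)+\ind(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it.syl}, suppose that $p\ne0$ and $px^*hxp\ge\eps p$. Then $w:=px^*xp$ satisfies
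$\|h\|w\ge\eps p$, so it is invertible in $pBp$. Put $v:=xw^{-1/2}$. Then $v^*v=p$, and
$q:=vv^*$ lies in $xBx^*$. We have $v^*hv\ge\eps w^{-1}\ge\eps\|w\|^{-1}p$, and hence
$qhq=v(v^*hv)v^*\ge\eps\|w\|^{-1}q$.

Part \eqref{it.flip} follows from \eqref{it.syl}, because $(x^*x-t)^2\ge0$ gives
\[
t(x^*x-t)\le x^*x(x^*x-t)=x^*(xx^*-t)x.
\]

For \eqref{it.weyl}, suppose that $p(h+k)p\ge4\eps p$ with $\eps>0$. Since $pBp$ has real rank
zero, it contains a self-adjoint $g$ with finite spectrum and $\|php-g\|\le\eps$. Let
$e\in pBp$ be the spectral projection of $g$ for $(2\eps,\infty)$, and put $f:=p-e$. Then
$ehe\ge\eps e$ and $fhf\le3\eps f$, and the latter forces $fkf\ge\eps f$. So
$\mu(p)=\mu(e)+\mu(f)\le\ind(h)+\ind(k)$.
\end{proof}

\begin{lemma}\label{lem.tau}
The map $\tau$ of \eqref{eq.tau} has the following properties, where $a,b\in B_+$.
\begin{enumerate}
\item\label{it.basic} It is order preserving and lower semicontinuous, $\tau(0)=0$, and
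$\tau(sa)=s\tau(a)$ for $s>0$.
\item\label{it.trace} $\tau(x^*x)=\tau(xx^*)$ for $x\in B$.
\item\label{it.proj} $\tau(p)=\mu(p)$ for $p\in\Pp(B)$.
\item\label{it.orth} $\tau(a+b)=\tau(a)+\tau(b)$ if $ab=0$.
\item\label{it.weak} $\tau(a+b)\le\lambda^{-1}\tau(a)+(1-\lambda)^{-1}\tau(b)$ for
$0<\lambda<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{it.basic} follows from the properties of $\ind$ noted before \eqref{eq.tau},
Fatou's lemma and a change of variable. Part \eqref{it.trace} is
Lemma~\ref{lem.inertia}\eqref{it.flip} applied to $x$ and to $x^*$.

For \eqref{it.proj}, we have $\ind(p-t)=0$ for $t\ge1$. If $0<t<1$, then $p$ is
$(p-t)$-positive, and Lemma~\ref{lem.inertia}\eqref{it.flip} with $x=p$ shows that every
$(p-t)$-positive projection is equivalent to a subprojection of $p$. So $\ind(p-t)=\mu(p)$.

For \eqref{it.orth}, put $c:=a+b$ and fix $t>0$. Since $ab=0$,
\[
t(c-t)\le c(c-t)=a^{1/2}(a-t)a^{1/2}+b^{1/2}(b-t)b^{1/2}.
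\]
So parts \eqref{it.weyl} and \eqref{it.syl} of Lemma~\ref{lem.inertia} give
$\ind(c-t)\le\ind(a-t)+\ind(b-t)$. Conversely, let $p$ be $(a-t)$-positive and let $q$ be
$(b-t)$-positive. By Lemma~\ref{lem.inertia}\eqref{it.flip} we may assume, without changing
$\mu(p)$ or $\mu(q)$, that $p\in a^{1/2}Ba^{1/2}$ and $q\in b^{1/2}Bb^{1/2}$. Then
$pq=pb=qa=0$, so
\[
(p+q)(c-t)(p+q)=p(a-t)p+q(b-t)q.
\]
Thus $p+q$ is $(c-t)$-positive, and $\mu(p)+\mu(q)\le\ind(c-t)$. Hence
$\ind(c-t)=\ind(a-t)+\ind(b-t)$, and we integrate.

For \eqref{it.weak}, integrate the inequality
$\ind(a+b-t)\le\ind(a-\lambda t)+\ind(b-(1-\lambda)t)$ given by
Lemma~\ref{lem.inertia}\eqref{it.weyl}.
\end{proof}

It remains to add commuting elements $a$ and $b$. Where the ratio of $a$ to $b$ is nearly
constant, additivity is just homogeneity. So we cut the joint spectrum into thin sectors,
placing the cuts where they carry little weight.

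\begin{lemma}\label{lem.commuting}
If $a,b\in B_+$ commute, then $\tau(a+b)=\tau(a)+\tau(b)$.
\end{lemma}

\begin{proof}
We use only parts \eqref{it.basic}, \eqref{it.orth} and \eqref{it.weak} of
Lemma~\ref{lem.tau}. Put $c:=a+b$. Since $\tau(c)\le2\tau(a)+2\tau(b)$ by \eqref{it.weak}, we
may assume that $\tau(c)<\infty$. Write $C^*(a,b)=C_0(X)$. Then $c$ vanishes nowhere on $X$,
so $\theta:=a/c$ is a continuous function from $X$ to $[0,1]$.

Fix $n\ge2$. Take $n^2$ continuous functions $\phi_j\colon\RR\to[0,1]$ of period $1/n$, with
disjoint supports, each attaining the value $1$. By \eqref{it.orth} we have
$\sum_j\tau(\phi_j(\theta)c)\le\tau(c)$, so one of these functions, say $\phi$, satisfies
$\tau(\phi(\theta)c)\le\tau(c)/n^2$. For $f\in\{a,b,c\}$ put $f':=(1-\phi(\theta))f$. Then
$0\le f-f'\le\phi(\theta)c$, so \eqref{it.weak} with $\lambda=1-1/n$ gives
\[
(1-1/n)\tau(f)\le\tau(f')+(n-1)\tau(f-f')\le\tau(f')+\tau(c)/n.
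\]
Since $f'\le f\le c$, it follows that
\begin{equation}\label{eq.cut}
0\le\tau(f)-\tau(f')\le2\tau(c)/n.
\end{equation}

The function $1-\phi$ vanishes on a translate of $\frac1n\ZZ$, which divides $[0,1]$ into
finitely many intervals $[s_i,t_i]$ of length at most $1/n$. The functions
$\psi_i:=(1-\phi)1_{[s_i,t_i]}$ are continuous on $[0,1]$, have pairwise zero products, and sum
to $1-\phi$. Put $f_i:=\psi_i(\theta)f$, so that $\tau(f')=\sum_i\tau(f_i)$ by
\eqref{it.orth}. We have
\[
s_ic_i\le a_i\le t_ic_i\qquad\text{and}\qquad(1-t_i)c_i\le b_i\le(1-s_i)c_i,
\]
so \eqref{it.basic} gives $|\tau(a_i)+\tau(b_i)-\tau(c_i)|\le\tau(c_i)/n$. Summing over $i$
yields
\[
|\tau(a')+\tau(b')-\tau(c')|\le\tau(c)/n.
\]
Together with \eqref{eq.cut}, this gives $|\tau(a)+\tau(b)-\tau(c)|\le7\tau(c)/n$. Now let
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem.tau}\eqref{it.basic}--\eqref{it.proj} and Lemma~\ref{lem.commuting}, $\tau$
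is a lower-semicontinuous quasitrace on $A\otimes\Kk$ with $\tau(p)=\beta([p])$ for all
projections $p$. Its restriction to $A$ is a 2-quasitrace because
$A\subseteq M_2(A)\subseteq A\otimes\Kk$.
\end{proof}

\section{Properties of the extension and the proof of Theorem~\ref{thmB}}

We need two more published facts. First, a $C^*$-algebra of real rank zero has an approximate
unit consisting of projections, not necessarily increasing \cite[Theorem~2.6]{BP}. Second,
Haagerup's theorem \cite{Haa} says that a finite-valued 2-quasitrace on a unital exact
$C^*$-algebra is additive. (It is stated in \cite{Haa} for complex-valued maps on the whole
algebra. One passes to these by splitting each element into real and imaginary parts, and those
into positive and negative parts.)

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $(p_\nu)$ be an approximate unit of projections for $A$. For \eqref{B.semi}, each $x\in A$
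is the limit of the elements $xp_\nu$, and
$\tau(p_\nu x^*xp_\nu)\le\|x\|^2\mu(p_\nu)<\infty$.

Part \eqref{B.inv} is immediate from the formula for $\tau$, since $\alpha\otimes\mathrm{id}$
permutes $\Pp(B)$ and preserves $\mu$.

For \eqref{B.faith}, let $a\in A_+$ have norm $1$, and choose a self-adjoint $g\in A$ with
finite spectrum and $\|a-g\|<1/4$. The spectral projection $e\in A$ of $g$ for $(3/4,\infty)$
is nonzero and satisfies $eae\ge e/2$. So $\tau(a)\ge\mu(e)/2>0$.

For \eqref{B.add}, each corner $p_\nu Ap_\nu$ is unital and exact, and $\tau$ is finite on the
positive elements of $M_2(p_\nu Ap_\nu)$. So $\tau$ is additive on $(p_\nu Ap_\nu)_+$ by
Haagerup's theorem. For $a\in A_+$ we have
$\tau(p_\nu ap_\nu)=\tau(a^{1/2}p_\nu a^{1/2})\le\tau(a)$ and $p_\nu ap_\nu\to a$. Lower
semicontinuity therefore gives $\tau(a)=\lim_\nu\tau(p_\nu ap_\nu)$, and additivity passes to
the limit.
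\end{proof}

\begin{remark}
Recent preprints indicate that exactness cannot simply be dropped from
Theorem~\ref{thmB}\eqref{B.add}. The counterexample to Kaplansky's problem in \cite{OAI}, as
presented in \cite{BR26}, yields an $AW^*$-factor of type $\mathrm{II}_1$ whose unique
normalised quasitrace is not additive. Such a factor has real rank zero, and
Theorem~\ref{thmA} recovers this quasitrace from the state that it induces on $K_0$. Nothing
above depends on that example.
\end{remark}

\end{document}
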